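# Which equivariant localizations preserve norms?

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite group $G$, Hill gave a sufficient condition for a chromatic localization of $G$-spectra to preserve algebras over an $N_\infty$ operad. We give a necessary and sufficient condition that applies to every compact Lie group, every Bousfield localization and every $\Sigma$-free $G$-operad. For chromatic localizations we also decide the question for each individual $N_\infty$ algebra. We then determine when localization identifies two $N_\infty$ structures, and which systems of norms are exactly those preserved by some localization.

## 1. Introduction

### Notation

Let $G$ be a compact Lie group. Subgroups are closed. Let $\mathrm{Sp}^G$ be the $\infty$-category of genuine $G$-spectra, and regard ordinary spectra as $G$-spectra by inflation. The geometric fixed point functors $\Phi^H\colon \mathrm{Sp}^G\to\mathrm{Sp}$ are symmetric monoidal, preserve colimits and are jointly conservative.

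A *localization* $\eta\colon \mathrm{id}\to L$ is the reflection onto a full subcategory. An object $X$ is *acyclic* if $LX=0$. We call $L$ *ideal* if its acyclics form a localizing ideal. Homological localizations $L_E$ and finite localizations are ideal. By Proposition 2.1, an ideal localization determines unique conjugation-invariant localizing subcategories $\mathcal Z_H\subseteq \mathrm{Sp}$ such that
$$X\text{ is acyclic}\iff \Phi^HX\in\mathcal Z_H\text{ for all }H.$$

A *$G$-operad* is an operad $\mathcal O$ in $G$-spaces such that $\mathcal O(n)$ has the homotopy type of a $\Sigma_n$-free $(G\times\Sigma_n)$-CW complex. Algebras are understood homotopically, as in §3. For an $H$-set $T$ with $n$ elements, put $\mathcal O(T)=\mathcal O(n)\times_{\Sigma_n}\mathrm{Bij}(n,T)$. Call $T$ *admissible* if $\mathcal O(T)^H\ne\emptyset$. Write
$$K\to H\quad\text{if $H/K$ is an orbit of an admissible $H$-set.}$$
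In particular $K$ then has finite index in $H$.

The operad is $N_\infty$ if all trivial sets are admissible and each $\mathcal O(T)^H$ is empty or contractible. Admissible sets are then closed under subobjects, disjoint unions and restriction [BH]. If all finite $H$-sets are admissible, we call the algebras *genuine commutative rings*.

We say that $L$ *preserves* $\mathcal O$-algebras if $\eta\colon A\to LA$ underlies a map of algebras for every algebra $A$. We say that $L$ *lifts* to a category of algebras if the algebras with local underlying spectrum form a reflective subcategory, and the reflection has underlying map $\eta$.

Let $\mathcal K$ be the set of Morava $K$-theories $K(p,n)$ for all primes $p$ and $0\le n\le\infty$, where $K(p,0)=H\mathbb Q$ and $K(p,\infty)=H\mathbb F_p$. Put $\operatorname{supp}Z=\{k\in\mathcal K: k_*Z\neq0\}$. For a thick ideal $\mathcal X$ of finite $G$-spectra, put
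$$V_H=\{k\in\mathcal K: k_*\Phi^HX=0\text{ for all }X\in\mathcal X\}.$$
There are two *chromatic localizations* killing $\mathcal X$. One is the finite localization $L^f_{\mathcal X}$. The other is the Bousfield localization $L_{\mathcal X}$ at all the theories $k_*\Phi^H$ with $k\in V_H$.

### Previous results

For finite $G$ and $N_\infty$ operads, Hill and Hopkins [HH] proved that $L$ preserves algebras if its acyclics are closed under the admissible norms. Formal characterizations of this kind, in terms of norms or free algebra functors, were developed by White [Wh] and Gutiérrez–White [GW], and for general monads in [CRT].

The main theorem of Hill [Hi] is an explicit criterion. For finite $G$ and an $N_\infty$ operad, the chromatic localizations preserve algebras if, whenever $K\to H$, $J\le H$ and $k\in V_J$, there is $h\in H$ with $k\in V_{K^h\cap J}$. Since admissible sets are closed under restriction, this hypothesis is equivalent to
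$$V_H\subseteq V_K\quad\text{whenever }K\to H.\tag{H}$$
Hill also showed that $L_E$ preserves genuine commutative rings when $E$ is inflated.

Böhme [Bö] and Meier–Shi–Zeng [MSZ] treated localizations that invert homotopy classes. Carrick [Ca] found the new norms created by induced localizations, extending the Blumberg–Hill theorem on cofree rings [BH]. Recently Hilman–Juran–Stewart [HJS] constructed coherent finite-index norms for compact Lie groups. They also combine Hill's criterion with a formal characterization of normed finite localizations to obtain normed idempotents.

### New results

**Theorem A.** *Let $G$ be a compact Lie group, $\mathcal O$ a $G$-operad and $L$ a localization of $\mathrm{Sp}^G$. Assume that $L$ is ideal or that $\mathcal O(2)^G\neq\emptyset$. The following are equivalent.*

1. *$L$ preserves $\mathcal O$-algebras.*
2. *$L$ lifts to $\mathcal O$-algebras.*
3. *$L$ is ideal, and $\mathcal Z_K\subseteq\mathcal Z_H$ whenever $K\to H$.*

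*In particular, for every $G$-spectrum $E$, the localization $L_E$ preserves $\mathcal O$-algebras if and only if*
$$\langle\Phi^HE\rangle\le\langle\Phi^KE\rangle\quad\text{whenever }K\to H.$$

Here $\langle E\rangle\le\langle F\rangle$ means that $F$-acyclics are $E$-acyclic. Every conjugation-invariant family of set-generated localizing subcategories $\mathcal Z_H$ occurs (Proposition 2.1). So for an $N_\infty$ operad, Theorem A classifies all accessible localizations that preserve its algebras, in nonequivariant terms.

The next theorem weakens Hill's hypothesis, even for finite groups, to one that is necessary for each individual algebra.

**Theorem B.** *Let $G$ be a compact Lie group, $\mathcal O$ an $N_\infty$ operad and $R$ an $\mathcal O$-algebra. Let $L$ be $L^f_{\mathcal X}$ or $L_{\mathcal X}$. The following are equivalent.*

1. *The $G$-spectrum $LR$ admits some $\mathcal O$-algebra structure.*
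2. *$R\to LR$ underlies a map of $\mathcal O$-algebras.*
3. *$L$ lifts to $\mathcal O$-algebras under $R$.*
4. *$V_H\cap\operatorname{supp}\Phi^HR\subseteq V_K$ whenever $K\to H$.*

For the sphere $R=\mathbb S$, condition (4) is (H). Thus when (H) fails, the localized sphere has no $\mathcal O$-algebra structure at all. Hill states the necessity of (H) for preservation when $G=C_p$.

**Theorem C.** *Let $\mathcal O\to\mathcal O'$ be a map of $N_\infty$ operads, and suppose that $L$ preserves $\mathcal O$-algebras. The following are equivalent.*

1. *$L$ preserves $\mathcal O'$-algebras, and the forgetful functor from local $\mathcal O'$-algebras to local $\mathcal O$-algebras is an equivalence.*
2. *The two operads have the same admissible $H$-sets for every $H$ with $\mathcal Z_H\ne\mathrm{Sp}$.*

For finite $G$, the relations $\to$ arising from $N_\infty$ operads are exactly the *transfer systems* (see [BBR, GW]). These are the conjugation-invariant partial orders refining inclusion such that $K\to H$ and $J\le H$ imply $K\cap J\to J$.

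Call a transfer system *closed* if it has the following property. If $K\le H$, and for every $J\le H$ some $G$-conjugate $K'$ of $K\cap J$ satisfies $K'\to J$, then $K\to H$. Following [BMO], call $G$ *lossless* if, for every $H$, any two $G$-conjugate subgroups of $H$ are conjugate under $N_GH$.

**Theorem D.** *Let $G$ be finite. Each ideal localization $L$ has a largest transfer system $\tau(L)$ whose algebras it preserves.*

1. *A transfer system has the form $\tau(L)$ if and only if it is closed. In that case $L$ can be chosen to be a finite localization.*
2. *Every transfer system has this form if and only if $G$ is lossless.*

We follow Hill's idea of testing norms on geometric fixed points. The converses come from free algebras on spectra concentrated at a single conjugacy class.

## 2. Localizing ideals

Write $\mathrm{Loc}$ for the generated localizing subcategory. Every localizing subcategory of $\mathrm{Sp}$ is an ideal.

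For an ideal localization, a map $f$ is an $L$-equivalence if and only if its cofibre is acyclic. Indeed, $L$-equivalences are stable under cobase change. The map $0\to\operatorname{cofib}f$ is a cobase change of $f$, and $f$ is a cobase change of $\operatorname{fib}f\to0$.

Let $\mathcal P_H$ be the family of proper subgroups of $H$, and put
$$B_H=G_+\wedge_H\widetilde E\mathcal P_H .$$
This is the cofibre of $(G\times_HE\mathcal P_H)_+\to G/H_+$. The bundle $(G\times_HE\mathcal P_H)^J\to(G/H)^J$ has fibre $(E\mathcal P_H)^{g^{-1}Jg}$ over $gH$. Hence, with $W_GH=N_GH/H$,
$$(B_H)^H=(W_GH)_+,\qquad (B_H)^J\simeq *\ \text{ if $J$ is not conjugate to $H$}.\tag{2.1}$$
For a $G$-spectrum $X$, the standard equivalence of $H$-spectra $\widetilde E\mathcal P_H\wedge X\simeq\widetilde E\mathcal P_H\wedge\Phi^HX$ and the projection formula give
$$B_H\wedge X\simeq B_H\wedge\Phi^HX.\tag{2.2}$$

The following is a form of isotropy separation. See [Gr] for the rational case.

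**Proposition 2.1.** *The assignment*
$$(\mathcal Z_H)\longmapsto\mathcal I=\{X:\Phi^HX\in\mathcal Z_H\text{ for all }H\}$$
*is an order isomorphism from conjugation-invariant families of localizing subcategories of $\mathrm{Sp}$ to localizing ideals of $\mathrm{Sp}^G$. Its inverse is given by $\mathcal Z_H=\{Z:Z\wedge B_H\in\mathcal I\}$. The ideal is generated by a set if and only if each $\mathcal Z_H$ is.*

*Proof.* Closed subgroups satisfy the descending chain condition, and $G\times_HE\mathcal P_H$ has cells $G/J$ with $J<H$. By induction, $G/H_+\in\mathrm{Loc}(B_J:J\le H)$. Taking $H=G$ and using (2.2) gives
$$X\in\mathrm{Loc}(B_J\wedge\Phi^JX:J\le G).\tag{2.3}$$
Given an ideal $\mathcal I$, it follows from (2.2) and (2.3) that $X\in\mathcal I$ if and only if $B_H\wedge\Phi^HX\in\mathcal I$ for all $H$.

Conversely, given a family, (2.1) shows that $Z\wedge B_H$ lies in the associated ideal if and only if $Z\wedge(W_GH)_+\in\mathcal Z_H$. This is equivalent to $Z\in\mathcal Z_H$, because $Z$ is a retract of $Z\wedge(W_GH)_+$. So the two order-preserving constructions are inverse.

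Consequently, the ideal generated by a set $\mathcal S$ corresponds to $\mathcal Z_H=\mathrm{Loc}(\Phi^H\mathcal S)$. In the other direction, (2.3) shows that $\mathcal I$ is generated by the $Z\wedge B_H$, with $Z$ running through generators of $\mathcal Z_H$. ∎

For $L_E$, the category $\mathcal Z_H$ consists of the $\Phi^HE$-acyclics, since the $\Phi^H$ are monoidal and jointly conservative. Every conjugation-invariant family of Bousfield classes $\langle E_H\rangle$ is realized by $E=\bigvee_{(H)}E_H\wedge B_H$.

## 3. Free algebras

We model $\mathrm{Sp}^G$ by orthogonal $G$-spectra. Call one *cofibrant* if it is $G$-homotopy equivalent to a complex built from cells
$$G_+\wedge_J\big(F_V\wedge(S^{k-1}\to D^k)_+\big).$$
Here $J\le G$, $V$ is a $J$-representation, and $F_V$ is the free spectrum modelling $S^{-V}$. Inverting the stable equivalences between cofibrant objects gives $\mathrm{Sp}^G$.

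Cofibrancy is preserved by restriction, smash products and indexed powers $X^{\wedge T}$. It is also preserved by $X\mapsto A_+\wedge_{\Sigma_n}X^{\wedge n}$ for a $\Sigma_n$-free $(G\times\Sigma_n)$-CW complex $A$. To see this, note that a cell has the form $F_{\mathbb R^m}\wedge_{O(m)}(M\times D^k)_+$, where $M$ is an $O(m)$-free orbit of $G\times O(m)$. Filter each construction by products of cells. The pieces have the same form, with $M\times D^k$ replaced by an equivariant disc bundle over a closed $O(m)$-free manifold. These pieces are relative cell complexes by Illman's equivariant triangulation theorem.

We compute $\Phi^H$ with the Mandell–May functor [MM, V.4]
$$\phi^HX=\int^VF_{V^H}\wedge X(V)^H.$$
It preserves wedges, and it preserves cobase changes and sequential colimits along closed inclusions. It sends $F_V\wedge A$ to $F_{V^H}\wedge A^H$, and it annihilates cells induced from proper subgroups of $H$. By cell induction, it is strong monoidal and computes $\Phi^H$ on cofibrant objects.

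For finite groups the next lemma is [HHR, Proposition B.209]. The same argument works for compact Lie groups, as we now check.

**Lemma 3.1.** *For cofibrant $X$ and a finite $H$-set $T=\coprod_iH/K_i$, there is a natural equivalence*
$$\bigwedge_i\Phi^{K_i}X\simeq\Phi^H(X^{\wedge T}).$$

*Proof.* By monoidality we may take $T=H/K$, so that $X^{\wedge T}=N_K^HX$. The diagonal maps $X(V)^K\to(N_K^HX)(\mathrm{Ind}_K^HV)^H$ and the isometries $V^K\cong(\mathrm{Ind}_K^HV)^H$ define a natural map $\phi^KX\to\phi^HN_K^HX$. We show that it is an isomorphism for $K$-cell complexes.

Let $X'$ be obtained from $X$ by attaching one cell. Filter $N_K^HX\to N_K^HX'$ by the number of factors in the new cell. The intermediate layers are indexed by proper nonempty subsets of $H/K$. No such subset is $H$-fixed, so these layers do not change $\phi^H$.

If the cell is induced from $J<K$, the top layer lies over $\mathrm{Map}_K(H,K/J)$, which has no $H$-fixed point. Then neither side changes.

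Otherwise the cell is $F_V\wedge D^k_+$, and the top layer attaches $F_{\mathrm{Ind}V}\wedge(D^k)^{H/K}_+$ along its boundary. On both sides this attaches $F_{V^K}\wedge D^k_+$, compatibly with the diagonal. Induction and passage to colimits finish the proof. ∎

**Lemma 3.2.** *Let $A$ have the homotopy type of a $\Sigma_n$-free $(G\times\Sigma_n)$-CW complex, and define $A(T)$ as for operads. Naturally in cofibrant $X$,*
$$\Phi^H\big(A_+\wedge_{\Sigma_n}X^{\wedge n}\big)\simeq\bigvee_{[T]}\big(A(T)^H_+\wedge\Phi^H(X^{\wedge T})\big)_{h\mathrm{Aut}_HT},$$
*where $[T]$ runs over the isomorphism classes of $n$-element $H$-sets.*

*Proof.* We may assume that $A$ is such a complex. Let $Y$ be a based $(H\times\Sigma_n)$-space, and take an $H$-fixed point of $A_+\wedge_{\Sigma_n}Y$ other than the base point. By freeness, each representative is fixed by the graph $\Gamma_\rho$ of a unique continuous homomorphism $\rho\colon H\to\Sigma_n$. Changing the representative conjugates $\rho$. There are finitely many such $\rho$, so
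$$(A_+\wedge_{\Sigma_n}Y)^H\cong\bigvee_{[\rho]}A^{\Gamma_\rho}_+\wedge_{C(\rho)}Y^{\Gamma_\rho}.$$
The centralizer $C(\rho)$ is the automorphism group of the $H$-set defined by $\rho$. Apply this to $Y=X^{\wedge n}(V)$ and take the coend defining $\phi^H$. The resulting orbits are homotopy orbits, because $A^{\Gamma_\rho}$ has the homotopy type of a free $C(\rho)$-CW complex. ∎

By these lemmas, the monad
$$PX=\bigvee_{n\ge0}\mathcal O(n)_+\wedge_{\Sigma_n}X^{\wedge n}$$
on cofibrant objects preserves stable equivalences. It therefore induces a monad $P$ on $\mathrm{Sp}^G$. The lemmas also show that $P$ preserves sifted colimits.

By an *$\mathcal O$-algebra* we mean an algebra over this monad. For finite $G$ and $N_\infty$ operads this is the usual homotopy theory of algebras, by the Barr–Beck–Lurie theorem applied to the model structures of [BH, GW]. An algebra over an $N_\infty$ operad is in particular a ring spectrum, since the spaces $\mathcal O(n)^G$ are contractible.

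**Lemma 3.3.** *Let $\mathcal O$ be an $N_\infty$ operad and $R$ an $\mathcal O$-algebra.*

1. *Algebras under $R$ are monadic over $\mathrm{Sp}^G$, and the monad has underlying functor $R\wedge P(-)$.*
2. *If $K\to H$, then $\Phi^HR$ is a retract of $\Phi^KR\wedge\Phi^HR$.*

*Proof.* (1) A point of $\mathcal O(2)^G$ gives a natural map $R\wedge R'\to R\amalg R'$ to the coproduct of algebras. We claim that it is an equivalence. Both sides preserve geometric realizations in each variable, so we may take $R=PX$ and $R'=PY$.

The map $PX\wedge PY\to P(X\vee Y)$ is induced by the maps $\mathcal O(i)\times\mathcal O(j)\to\mathcal O(i+j)$. These are $(G\times\Sigma_i\times\Sigma_j)$-equivalences, because $\mathcal O(T)^H\times\mathcal O(T')^H$ and $\mathcal O(T\amalg T')^H$ are both empty or both contractible. This proves the claim.

The forgetful functor from algebras under $R$ is conservative and preserves geometric realizations. Its left adjoint is $X\mapsto R\amalg PX$. Now apply Barr–Beck–Lurie.

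(2) Let $T=H/K\amalg *$, and choose $\theta\in\mathcal O(T)^H$ and $u\in\mathcal O(0)^G$. They give $H$-maps
$$R\simeq\mathbb S^{\wedge H/K}\wedge R\xrightarrow{\ u\ }R^{\wedge T}\xrightarrow{\ \theta\ }R.$$
The composite is the operation $\theta(u,\dots,u,1)\in\mathcal O(1)^H$. This space is connected, so the composite is homotopic to the identity. Apply $\Phi^H$ and Lemma 3.1. ∎

## 4. Proofs of Theorems A and C

**Lemma 4.1.** *Let $M$ be a monad on $\mathrm{Sp}^G$, and let $L$ be any localization that preserves $M$-algebras. If $X$ is acyclic and $Y$ is arbitrary, then the fibre $D$ of $M(X\vee Y)\to MY$ is acyclic.*

*Proof.* Put $A=M(X\vee Y)$, and make $\eta\colon A\to LA$ a map of algebras. Let $e$ be the idempotent $X\vee Y\to Y\to X\vee Y$. Since $\mathrm{Map}(X,LA)\simeq*$, the algebra maps $\eta$ and $\eta\circ Me$ have homotopic restrictions to $X\vee Y$. As $A$ is free, they are homotopic.

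The map $Me$ is null on $D$, so $D\to A\to LA$ is null. Hence $LD\to LA$ is null. It is also a split monomorphism, because $D\to A$ is one. Therefore $LD=0$. ∎

**Proposition 4.2.** *Let $\mathcal O$ be a $G$-operad and $R$ a $G$-spectrum. Let $M$ be a monad with underlying functor $R\wedge P(-)$. For an ideal localization $L$, the following are equivalent.*

- (a) *$L$ preserves $M$-algebras.*
- (b) *$\Phi^HR\wedge\mathcal Z_K\subseteq\mathcal Z_H$ whenever $K\to H$.*
- (c) *$M$ preserves $L$-equivalences.*
- (d) *$L$ lifts to $M$-algebras.*

*Proof.* **(a)⇒(b).** Let $H/K\amalg T'$ be admissible, and put $i=[H:K]$ and $j=|T'|$. Let $Z\in\mathcal Z_K$. Then $X=Z\wedge B_K$ is acyclic. Apply Lemma 4.1 with $Y=\mathbb S$. The acyclic fibre is
$$R\wedge\bigvee_{a\ge1,\ b\ge0}\big(\mathcal O(a+b)/\Sigma_b\big)_+\wedge_{\Sigma_a}X^{\wedge a}.$$

Put $A=\mathcal O(i+j)/\Sigma_j$, which is $\Sigma_i$-free. The space $U=A(H/K)^H$ is nonempty, because it receives a map from $\mathcal O(H/K\amalg T')^H$. Put $W=\mathrm{Aut}_H(H/K)$. Apply Lemma 3.2 to the summand $(a,b)=(i,j)$, and take the term $T=H/K$. We obtain
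$$\Phi^HR\wedge F(Z)\in\mathcal Z_H,\qquad\text{where}\quad F(Z)=\Big(U_+\wedge\Phi^H\big((Z\wedge B_K)^{\wedge H/K}\big)\Big)_{hW}.$$

Regard $F$ as a functor on all spectra. The expression inside the homotopy orbits is a functor $\mathrm{Sp}\to\mathrm{Sp}^{BW}$. By Lemma 3.1 and (2.1), its underlying functor is $Z\mapsto U_+\wedge Z\wedge(W_GK)_+$. This preserves colimits, and hence so does $F$. Thus $F(Z)\simeq Z\wedge F(\mathbb S)$.

For $Z=\mathbb S$ we can compute with spaces. The based $W$-space $(B_K^{\wedge H/K})^H\cong(B_K)^K=(W_GK)_+$ has a disjoint base point, so
$$F(\mathbb S)\simeq\Sigma^\infty_+(U\times W_GK)_{hW}.$$
This space is nonempty, so $\mathbb S$ is a retract of $F(\mathbb S)$. Therefore $\Phi^HR\wedge Z\in\mathcal Z_H$.

**(b)⇒(c).** Let $f$ be an $L$-equivalence. By Lemmas 3.1 and 3.2, the cofibre of $\Phi^HMf$ is a wedge of homotopy orbits of the spectra
$$\mathcal O(T)^H_+\wedge\Phi^HR\wedge\operatorname{cofib}\Big(\bigwedge_i\Phi^{K_i}f\Big),$$
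where $T=\coprod_iH/K_i$ is admissible. Factor $\bigwedge_i\Phi^{K_i}f$ by changing one smash factor at a time. Its cofibre is then a finite extension of spectra, each having a smash factor $\operatorname{cofib}(\Phi^{K_i}f)\in\mathcal Z_{K_i}$. Since $K_i\to H$, condition (b) puts the displayed spectrum in $\mathcal Z_H$. As $\mathcal Z_H$ is closed under colimits, $Mf$ is an $L$-equivalence.

**(c)⇒(d).** This step is formal; compare [CRT, Wh]. Let $\mathcal E$ be the monoidal $\infty$-category of endofunctors of $\mathrm{Sp}^G$ that preserve $L$-equivalences. Its action on $\mathrm{Sp}^G$ is compatible with $L$. By [HA, Proposition 2.2.1.9], the local objects inherit the action $F\cdot X=LFX$. Moreover, $L$ is $\mathcal E$-linear and the inclusion is its lax linear right adjoint.

By (c), $M$ is an algebra in $\mathcal E$. The adjunction therefore lifts to $M$-modules, with the same underlying functors and unit [HA, §7.3.2]. This proves (d). It also identifies the local $M$-algebras with the algebras over the monad $LM$ on local objects.

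**(d)⇒(a)** is immediate. ∎

**Proof of Theorem A.** For ideal $L$, apply Proposition 4.2 with $R=\mathbb S$ and $M=P$.

It remains to show that $L$ is ideal if it preserves algebras and $\mathcal O(2)^G\ne\emptyset$. Let $X$ be acyclic and $Y$ arbitrary. The fibre in Lemma 4.1 has the summand $\mathcal O(2)_+\wedge X\wedge Y$, which has $X\wedge Y$ as a retract. So the acyclics are closed under smashing with any $G$-spectrum, and in particular under desuspension. The acyclics of any localization are closed under colimits. Hence they form a localizing ideal. ∎

**Proof of Theorem C.** By Theorem A, $L$ is ideal. Let $P\to P'$ be the map of monads.

Assume (2). By Lemma 3.2, $\Phi^HPX\to\Phi^HP'X$ is an equivalence whenever $\mathcal Z_H\ne\mathrm{Sp}$. So $PX\to P'X$ is an $L$-equivalence for every $X$. Since $P$ preserves $L$-equivalences, so does $P'$, and $LP\to LP'$ is an equivalence of monads on local objects. Proposition 4.2 and its proof give (1).

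Assume (1). The equivalence commutes with the forgetful functors, and hence with their left adjoints. So $P\mathbb S\to P'\mathbb S$ is an $L$-equivalence. By Lemma 3.2, its cofibre has $H$-geometric fixed points
$$\bigvee_{[T]}\Sigma^\infty_+B\mathrm{Aut}_HT\in\mathcal Z_H,$$
where $T$ runs over the $H$-sets admissible for $\mathcal O'$ but not for $\mathcal O$. If there is such a $T$, then $\mathbb S\in\mathcal Z_H$, and so $\mathcal Z_H=\mathrm{Sp}$. ∎

## 5. Proof of Theorem B

We use the Künneth theorem for $k\in\mathcal K$. We also use this consequence of the nilpotence theorem [HS, Theorem 3]: a ring spectrum with empty support is zero.

The implications (3)⇒(2)⇒(1) are immediate.

**(1)⇒(4).** This refines the Hill–Hopkins argument that $\widetilde E\mathcal P_G$ is not a genuine commutative ring.

Let $K\to H$ and $X\in\mathcal X$. The spectrum $X\wedge LR$ is acyclic. It is also local, being the function spectrum from the dual $DX$ to $LR$. So it is zero, and $\Phi^KX\wedge\Phi^KLR=0$. Lemma 3.3(2), applied to the given algebra structure on $LR$, yields
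$$\Phi^KX\wedge\Phi^HLR=0.$$

Let $k\in V_H\cap\operatorname{supp}\Phi^HR$. For either choice of $L$, the theory $k_*\Phi^H$ vanishes on acyclics. Thus $k_*\Phi^HLR\cong k_*\Phi^HR\ne0$. The Künneth theorem gives $k_*\Phi^KX=0$. Since $X$ was arbitrary, $k\in V_K$.

**(4)⇒(3).** By Lemma 3.3(1) and Proposition 4.2, it suffices to show that $\Phi^HR\wedge\mathcal Z_K\subseteq\mathcal Z_H$ whenever $K\to H$.

First let $L=L_{\mathcal X}$. Take $Z\in\mathcal Z_K$ and $k\in V_H$. By (4), either $k_*\Phi^HR=0$, or $k\in V_K$ and hence $k_*Z=0$. In both cases $k_*(\Phi^HR\wedge Z)=0$, as required.

Now let $L=L^f_{\mathcal X}$. By Proposition 2.1, $\mathcal Z_H=\mathrm{Loc}(\Phi^H\mathcal X)$. Finite localizations are smashing, so $\mathcal Z_H=\{Z:Z\wedge S_H=0\}$, where the ring spectrum $S_H$ is the finite localization of the sphere away from $\Phi^H\mathcal X$. The Künneth theorem gives $\operatorname{supp}S_H\subseteq V_H$.

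Let $Y=\Phi^KX$ with $X\in\mathcal X$, and consider the ring spectrum
$$Q=(Y\wedge DY)\wedge\Phi^HR\wedge S_H.$$
Any $k\in\operatorname{supp}Q$ lies in $V_H\cap\operatorname{supp}\Phi^HR$ but not in $V_K$. By (4) there is no such $k$, so $Q=0$.

Since $Y$ is a retract of $Y\wedge DY\wedge Y$, it follows that $Y\wedge\Phi^HR\in\mathcal Z_H$. These spectra $Y$ generate $\mathcal Z_K$, which completes the proof. ∎

## 6. Proof of Theorem D

For $K\le H$, define
$$K\to H\text{ in }\tau(L)\iff\mathcal Z_{K\cap J}\subseteq\mathcal Z_J\text{ for all }J\le H.$$
This relation is reflexive and stable under conjugation and restriction. It is transitive, since $K\to H\to H'$ and $J\le H'$ give $\mathcal Z_{K\cap J}\subseteq\mathcal Z_{H\cap J}\subseteq\mathcal Z_J$. So it is a transfer system. By Theorem A, $L$ preserves the algebras for a transfer system $\tau$ exactly when $\tau\subseteq\tau(L)$.

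(1) The system $\tau(L)$ is closed because the $\mathcal Z_H$ are conjugation-invariant.

Conversely, let $\tau$ be closed. Write $(K)\preceq(H)$ if some conjugate $K'$ of $K$ has $K'\to H$ in $\tau$. This is a partial order on conjugacy classes. Choose distinct primes $q_C\nmid|G|$, one for each conjugacy class $C$, and put
$$\mathcal Z_H=\mathrm{Loc}\big(\mathbb S/q_C:C\preceq(H)\big).$$
Then $\mathcal Z_K\subseteq\mathcal Z_H$ if and only if $(K)\preceq(H)$. Since $\tau$ is closed, the corresponding localization has $\tau(L)=\tau$.

Let $e_H$ be the idempotent of the Burnside ring $A(G)[1/|G|]$ supported at $(H)$. The integer $|G|$ acts invertibly on $\mathbb S/q_C$, so $e_H$ splits off a compact summand $e_H(\mathbb S/q_C)$. Its geometric fixed points are $\mathbb S/q_C$ at $(H)$ and zero elsewhere. By Proposition 2.1, these summands for $C\preceq(H)$ generate the ideal of acyclics. So $L$ is a finite localization.

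(2) Suppose that $G$ is lossless, and that $K\le H$ satisfies the hypothesis in the definition of closedness. Taking $J=H$ gives a conjugate $K'$ of $K$ with $K'\to H$. Conjugating by an element of $N_GH$ gives $K\to H$. So every transfer system is closed.

Suppose instead that $K,K'\le H$ are conjugate in $G$ but not under $N_GH$. For $A\le B$, declare $A\to B$ if one of the following holds:

- $A=B$;
- $|B|<|H|$;
- $B=gHg^{-1}$ and $A\le gKg^{-1}$ for some $g\in G$.

This relation is conjugation-invariant. It is transitive because the last two conditions persist when $A$ is shrunk. It is stable under restriction because restricting a nonidentity relation to a proper subgroup lands in the second case. So it is a transfer system.

It contains $K\to H$, and it contains $K'\cap J\to J$ for all $J<H$. It does not contain $K'\to H$. Hence it is not closed. ∎

## 7. Consequences

Fix a prime $p$. A thick ideal of $p$-local finite $G$-spectra has a type function $t(H)=\min_X\operatorname{type}\Phi^HX\in\mathbb N\cup\{\infty\}$. We identify it with the corresponding integral ideal, which contains $\mathbb S/q$ for all $q\ne p$. Then $V_H\subseteq V_K$ if and only if $t(H)\le t(K)$.

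**7.1. Algebras not covered by Hill's theorem.** Suppose that $t$ takes finite values and that $\mathcal O$ is $N_\infty$. By Theorem B, $LR$ is an $\mathcal O$-algebra if and only if
$$K(p,n)_*\Phi^HR=0\quad\text{whenever }K\to H\text{ and }t(K)\le n<t(H).$$
For example, $p$ is invertible in $\Phi^{C_p}KU_{C_p}$. So $L(KU_{C_p})$ is a genuine commutative ring whenever $1\le t(e)<t(C_p)$. In all these cases (H) fails, and $L\mathbb S$ is not a genuine commutative ring.

**7.2. The complete list for finite groups.** Burklund–Hausmann–Levy–Meier [BHLM, Theorem 1.3] show that a conjugation-invariant function $t$ is a type function exactly when
$$t(K)\le t(H)+1\quad\text{for all }K\trianglelefteq H\text{ with $H/K$ a cyclic $p$-group}.$$
See also [OAI], and [BHN+] for abelian groups. These results are used only in this paragraph.

By Theorem B, the $p$-local thick ideals whose localizations preserve genuine commutative rings correspond exactly to the order-reversing functions satisfying these inequalities. For $C_{p^n}$, with $t_i=t(C_{p^i})$, the list is
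$$t_0\ge t_1\ge\dots\ge t_n\ge t_0-1.$$
This replaces the last corollary of [Hi], which assumed the $\log_p$-conjecture disproved in [BHN+].

**7.3. Rigidity for tori.** Let $G$ be a torus and $X$ a $p$-local finite $G$-spectrum. *The finite localization away from the ideal generated by $X$ preserves genuine commutative rings if and only if the type function of $X$ is constant.*

Constant functions work by Theorem B. For the converse, [BGH] shows that $t$ is locally constant in the Hausdorff topology and that $t(K)\le t(G)$ for all $K$. Let $G[m]$ be the $m$-torsion subgroup. The groups $K\cdot G[m!]$ contain $K$ with finite index and converge to $G$. Preservation therefore gives $t(K)\ge t(K\cdot G[m!])=t(G)$ for large $m$.

**7.4. Little discs.** For a representation $V$, *an ideal localization preserves $E_V$-algebras if and only if it preserves $E_{\infty V}$-algebras.*

For the little discs operad $E_V$, the relation $K\to H$ says that $K$ is a finite-index stabilizer $H_v$ with $v\in V$. A finite-index stabilizer in $V^{\oplus m}$ is reached by the chain $H\ge H_{v_1}\ge H_{v_1}\cap H_{v_2}\ge\cdots$ of such inclusions. So condition (3) of Theorem A is the same for the two operads.

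**7.5. General localizations.** Let $G=C_p$. Take $E$ with $\langle\Phi^eE\rangle=\langle H\mathbb Z\rangle$ and $\langle\Phi^GE\rangle=\langle\mathbb S\rangle$. The acyclics are generated by the $G_+\wedge Z$ with $H\mathbb Z\wedge Z=0$. So a $G$-spectrum is local exactly when its underlying spectrum is $H\mathbb Z$-local, and $L_E\mathbb S=\mathbb S$. Yet $L_E$ does not preserve genuine commutative rings, because $KU/p\in\mathcal Z_e\setminus\mathcal Z_G$. Thus the sphere does not test preservation for general localizations.

Morava $K$-theories do not test it either. Let $T(n)$ be a height $n$ telescope, with $n\ge2$. It has the same support as $K(n)$, but $\langle K(n)\rangle<\langle T(n)\rangle$ by [BHLS]. By Theorem A, $L_E$ preserves genuine commutative rings if $(\Phi^eE,\Phi^GE)$ has the Bousfield classes of $(T(n),K(n))$. It does not if the two classes are exchanged.
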